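# Optimal Heat Rectification with a Dark-State Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cold bath is never at zero temperature, and its excitations quickly spoil a heat diode based on a dark state. Here we determine how large the rectification can be at nonzero temperature. Consider an undriven $d$-level system that exchanges quanta of energy at most $\omega$ with two bosonic baths according to the weak-coupling rate equation. We prove that its rectification is at most $(e^{(d-1)\omega/T_C}-1)/(e^{(d-1)\omega/T_H}-1)$. Coherence between degenerate levels can raise this limit by no more than a factor independent of $d$. We then construct dark-state ladders that come arbitrarily close to the limit for large $d$, at any pair of temperatures. Their forward current stays finite as $d$ grows, and their switching time is at most of order $d^2$. In the circuit model of Poulsen and Zinner, six levels raise the Markovian rectification from $94$ to $5\times10^4$ for an empty cold bath, and from $5$ to $870$ for a cold-bath occupation of $0.05$.

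## Introduction

Quantum devices must be able to shed heat without being exposed to heat in return. This calls for a heat diode, whose conductance changes when the hot and cold baths are exchanged [1]. Such diodes have been proposed [2] and built [3] from a single artificial atom.

Several models become perfect diodes when one bath is at zero temperature or fully polarized [4–6]. One of the two currents can also be reversed or cancelled using a third bath [7], or a drive tuned to the bath temperatures [8]. Less is known about what a passive two-terminal device can do at nonzero temperatures. Bhandari *et al.* asked for fundamental bounds and showed that a weakly coupled qubit cannot rectify by more than $T_H/T_C$ [9]. Khandelwal *et al.* mapped the trade-off between rectification and current for one and two qubits [10]. To our knowledge, the optimum for a general multilevel system has not been found.

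A third level allows one bath to switch transport on and off. Ojanen used selection rules for this purpose and outlined a multilevel extension [11]. Poulsen and Zinner trapped a qutrit in a dark state and obtained a rectification growing as the square of the anharmonicity [12]. They also observed that their diode degrades once the cold bath contains excitations.

We remove this limitation by letting both baths move the system to and from the dark state, and we prove that the resulting diode is asymptotically optimal. The pumping mechanism is Landauer's blowtorch effect [13,14]. The proof combines population bounds of the type found in Refs. [15,16] with a nonlinear version of Rayleigh's comparison argument for resistor networks [17]. The new results are the bound on the ratio of currents and the diodes that reach it.

## Idealized version

We set $\hbar=k_B=1$. Forward bias (f) means $(T_L,T_R)=(T_H,T_C)$ with $T_H>T_C>0$, and reverse bias (r) means the opposite assignment. For $\alpha\in\{L,R,H,C\}$ we write

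$$
x_\alpha=e^{-\omega/T_\alpha},\qquad n_\alpha=\frac{x_\alpha}{1-x_\alpha},\qquad q=\frac{x_H}{x_C}=e^{2\theta}.
$$

The diode of Ref. [12] has a dark state $|D\rangle$ and a conducting channel $|g\rangle\leftrightarrow|e\rangle$. At infinite anharmonicity, the populations of these three states are proportional to $(1/x_L,1,y)$, where $y=(n_H+n_C)/(2+n_H+n_C)$. The current is proportional to the population of $|g\rangle$, so the ratio of forward to reverse current is

$$
\mathcal R_{\rm qutrit}=\frac{1/x_C+1+y}{1/x_H+1+y}<q. \tag{1}
$$

For $n_H=0.5$ and $n_C=0.05$ this is only $5.3$.

Here we place $N=d-2$ rungs between the dark state and the channel. The levels are $|0\rangle,\dots,|N+1\rangle$, with

$$
|D\rangle\equiv|0\rangle,\qquad |e\rangle\equiv|N\rangle,\qquad |g\rangle\equiv|N+1\rangle,\qquad E_e-E_g=\omega .
$$

Rung $k=1,\dots,N$ joins $|k-1\rangle$ and $|k\rangle$ and is of one of two types:

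- An L rung has $E_k=E_{k-1}+\omega$ and couples only to the left bath.
- An R rung has $E_k=E_{k-1}-\omega$ and couples only to the right bath.

No net probability flows along a chain in steady state. The relative populations $w_k=P_k/P_e$ therefore obey

$$
w_{k-1}=w_k/x_L\ \ (\text{L rung}),\qquad w_{k-1}=x_Rw_k\ \ (\text{R rung}). \tag{2}
$$

Going from forward to reverse bias multiplies both $1/x_L$ and $x_R$ by $q$. Hence, for every order of the rungs,

$$
w_k^{\rm r}=q^{N-k}\,w_k^{\rm f}. \tag{3}
$$

Each rung thus contributes a factor $q$ to the weight of the dark state in reverse bias. The order of the rungs is still free, and we will use it to keep the channel populated in forward bias.

## Setup

We compare the ladder with every diode of the following class. There are $d\ge2$ levels with arbitrary energies $E_i$. A transition $\mu$ joins a lower level $i$ to an upper level $j$, belongs to one of the two baths, and has frequency $0<\omega_\mu=E_j-E_i\le\omega$. Its rates are

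$$
\Gamma^\mu_{i\to j}=\gamma_\mu n_\mu,\qquad \Gamma^\mu_{j\to i}=\gamma_\mu(1+n_\mu). \tag{4}
$$

Here $n_\mu$ is the Bose occupation of that bath at $\omega_\mu$, and $\gamma_\mu>0$ is arbitrary but independent of temperature. Several transitions may join the same two levels, and we assume that the transitions connect all levels. This is the weak-coupling rate equation for arbitrary spectral densities and selection rules [18]. A maximal frequency is needed because Eq. (1) already diverges as $\omega\to\infty$.

The net flux of a transition is $I_\mu=\Gamma^\mu_{i\to j}P_i-\Gamma^\mu_{j\to i}P_j$. The steady-state heat current from left to right, in units of $\omega$, and the rectification are

$$
\mathcal J=\sum_{\mu\in L}\frac{\omega_\mu}{\omega}I_\mu,\qquad \mathcal R=-\frac{\mathcal J_{\rm f}}{\mathcal J_{\rm r}} .
$$

In the ladder, every rung has strength $\gamma$. The channel couples to the right bath with strength $\gamma$ and to the left bath with strength $\lambda\gamma$, where $0<\lambda\le1$. We always take rung $N$ to be an R rung. These rates arise from the time-independent Hamiltonian

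$$
\hat H=\sum_kE_k|k\rangle\langle k|+\sum_{\alpha=L,R}\Big[\omega\,\hat a_\alpha^\dagger\hat a_\alpha+J\big(\hat a_\alpha^\dagger\hat A_\alpha+\hat a_\alpha\hat A_\alpha^\dagger\big)\Big], \tag{5}
$$

$$
\hat A_L=\sum_{\text{L rungs}}|k-1\rangle\langle k|+\sqrt\lambda\,|g\rangle\langle e|,\qquad
\hat A_R=\sum_{\text{R rungs}}|k\rangle\langle k-1|+|g\rangle\langle e| .
$$

As in Ref. [12], each oscillator is damped at rate $\Gamma$ toward the occupation $n_\alpha$. For $\Gamma\gg J$, the oscillators act as Markovian baths with jump operators $\hat A_\alpha$ and $\hat A_\alpha^\dagger$, and $\gamma=4J^2/\Gamma$. Each $\hat A_\alpha$ has at most one nonzero entry per row and column. Diagonal states therefore remain diagonal and follow Eq. (4).

## Results

*Upper bound.* Every diode in the class above obeys

$$
\mathcal J_{\rm f}\le\mathcal R_d\,|\mathcal J_{\rm r}|,\qquad
\mathcal R_d=\frac{e^{(d-1)\omega/T_C}-1}{e^{(d-1)\omega/T_H}-1}=q^{d-1}\,\frac{1-x_C^{d-1}}{1-x_H^{d-1}}. \tag{6}
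$$

If degenerate levels carry coherence, as the secular Lindblad equation allows, Eq. (6) holds with $\mathcal R_d$ multiplied by $\sinh\theta/\theta$.

*Attainability.* Fix $\omega$, the two temperatures, and $0<\varepsilon<1$. There are constants $C_1,C_2>0$, independent of $d$, such that for every sufficiently large $d$ an explicit ladder has

$$
\mathcal R\ge(1-\varepsilon)\,\mathcal R_d,\qquad \mathcal J_{\rm f}\ge C_1\gamma,\qquad \tau\le C_2\,d^2/\gamma . \tag{7}
$$

Here $\tau$ is the time needed to open or close the diode.

The largest possible rectification is therefore

$$
\mathcal R_{\max}(d)=[1+o(1)]\,\exp\!\Big[(d-1)\,\omega\Big(\frac1{T_C}-\frac1{T_H}\Big)\Big],\qquad d\to\infty .
$$

Both the exponent and the prefactor are exact. In the opposite limit of $\omega\to0$ at fixed $d$, Eq. (6) gives $T_H/T_C$, the qubit optimum of Ref. [9]. We first solve the ladder and then prove the upper bound.

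## Markovian solution

Let $\tilde n=(\lambda n_L+n_R)/(1+\lambda)$ and $S=\sum_{k=0}^{N-1}w_k$. Balancing the channel gives $P_g/P_e=(1+\tilde n)/\tilde n$, and normalization gives $P_e=\tilde n/[1+\tilde n(2+S)]$. Only the channel carries heat, so

$$
\mathcal J=\lambda\gamma\big[n_LP_g-(1+n_L)P_e\big]=\frac{\lambda\gamma}{1+\lambda}\,\frac{n_L-n_R}{1+\tilde n(2+S)},
\qquad
\mathcal R=\frac{1+\tilde n_{\rm r}(2+S_{\rm r})}{1+\tilde n_{\rm f}(2+S_{\rm f})}. \tag{8}
$$

We now choose the order of the rungs. In forward bias, the two ends should have weights of order one. The levels between them should have weights of order $1/N$, so that they neither hold too much population nor form a high barrier. For a number $M\ge1$, define the target profile

$$
\bar w_k=\max\big(1/N,\;Mx_H^k\big).
$$

Starting from $w_N^{\rm f}=1$, go through $k=N,\dots,1$. Make rung $k$ an L rung if $w^{\rm f}_k\le x_H\bar w_{k-1}$, and an R rung otherwise.

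Let $K$ be the largest integer with $Mx_H^K\ge1/N$. Since $K=O(\ln N)$, all sufficiently large $N$ satisfy $K<N$ and $x_C^{N-K}\le1/N$, which we assume. Rung $N$ is then an R rung, because $x_H\bar w_{N-1}\le\bar w_N=1/N<1$. We claim that

$$
x_Cx_H\,\bar w_k\le w_k^{\rm f}\le\max\big(\bar w_k,\;x_C^{N-k}\big). \tag{9}
$$

This holds at $k=N$. For the induction step, note that $\bar w_k\le\bar w_{k-1}\le\bar w_k/x_H$.

- On an L rung, $w_{k-1}^{\rm f}=w_k^{\rm f}/x_H$. This is at most $\bar w_{k-1}$ by the rule, and at least $x_C\bar w_k\ge x_Cx_H\bar w_{k-1}$.
- On an R rung, $w_{k-1}^{\rm f}=x_Cw_k^{\rm f}$. This exceeds $x_Cx_H\bar w_{k-1}$ by the rule, and is at most $\max(\bar w_{k-1},x_C^{N-k+1})$.

Equation (9) gives $w_K^{\rm f}\le\bar w_K$. Since $\bar w_k=x_H\bar w_{k-1}$ for $k\le K$, rungs $1,\dots,K$ are all L rungs. Thus $w_k^{\rm f}=w_0^{\rm f}x_H^k$ for $k\le K$, with $x_Cx_HM\le w_0^{\rm f}\le M$. For $k>K$ we have $w_k^{\rm f}\le1/N+x_C^{N-k}$. Summing and using Eq. (3),

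$$
S_{\rm f}\le(1+n_H)\,w_0^{\rm f}+1+n_C,\qquad
S_{\rm r}\ge q^N(1+n_C)\big(1-x_C^{K+1}\big)\,w_0^{\rm f}. \tag{10}
$$

We insert these bounds in Eq. (8). We also use $n_C\le\tilde n_{\rm f}\le n_H$, $\tilde n_{\rm r}/\tilde n_{\rm f}\ge n_H/(n_C+\lambda n_H)$, and $q^{d-1}\ge(1-x_H^{d-1})\mathcal R_d$. With $B=(3+n_C+1/n_C)/(x_Cn_H)$, the result is

$$
\frac{\mathcal R}{\mathcal R_d}\ge\frac{(1-x_C^{K+1})(1-x_H^{d-1})}{(1+\lambda n_H/n_C)(1+B/M)},
\qquad
\mathcal J_{\rm f}\ge\frac{\lambda\gamma}{1+\lambda}\,\frac{n_H-n_C}{1+n_H[3+n_C+(1+n_H)M]} .
$$

Both $x_C^{K+1}$ and $x_H^{d-1}$ are below $1/N$. Choose $\lambda=\varepsilon n_C/(4n_H)$, $M=\max(1,4B/\varepsilon)$, and $N\ge4/\varepsilon$. Then $\mathcal R/\mathcal R_d\ge(1-\varepsilon/4)^4\ge1-\varepsilon$, and the lower bound on $\mathcal J_{\rm f}$ is independent of $d$. This proves the first two parts of Eq. (7).

The constant $C_1$ is small when $\varepsilon$ is small, but the optimal exponent alone costs little current. For $\lambda=M=1$, Eq. (10) gives $S_{\rm f}\le2+2\tilde n$ and

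$$
\mathcal R\ge\frac{\tilde n\,x_Cx_H}{1+4\tilde n+2\tilde n^2}\;q^{d-2}.
$$

For $n_H\le1/2$, this ladder carries at least half the current of the bare channel, which has $S=0$.

## Upper bound

Consider any diode in the class. We label its levels by increasing energy. Since the transitions connect all levels, $E_{k+1}-E_k\le\omega$ and all populations are positive. Let $p_i\propto e^{-\bar\beta E_i}$ be the normalized Gibbs distribution at $\bar\beta=(1/T_H+1/T_C)/2$, and write

$$
P_i^{\rm f}=p_ie^{u_i},\qquad P_i^{\rm r}=p_ie^{-v_i}.
$$

*Fluxes.* For each transition, let $z_\mu=\pm\theta\omega_\mu/\omega$, with the plus sign for the left bath, so that $|z_\mu|\le\theta$. Define

$$
X_\mu=u_i-u_j+z_\mu,\qquad Y_\mu=v_i-v_j+z_\mu,\qquad \kappa_\mu=\gamma_\mu\sqrt{n_\mu(1+n_\mu)} .
$$

Equation (4) then gives

$$
I_\mu^{\rm f}=2\kappa_\mu^{\rm f}\sqrt{p_ip_j}\,e^{(u_i+u_j)/2}\sinh\frac{X_\mu}2,\qquad
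I_\mu^{\rm r}=-2\kappa_\mu^{\rm r}\sqrt{p_ip_j}\,e^{-(v_i+v_j)/2}\sinh\frac{Y_\mu}2. \tag{11}
$$

For a left transition, $\kappa_\mu^{\rm f}/\kappa_\mu^{\rm r}=\sinh(\omega_\mu/2T_C)/\sinh(\omega_\mu/2T_H)$. This increases with $\omega_\mu$ because $t\coth t$ is increasing. For a right transition the ratio is below one. In both cases,

$$
\frac{\kappa_\mu^{\rm f}}{\kappa_\mu^{\rm r}}\le s\equiv e^\theta\,\frac{1-x_C}{1-x_H}. \tag{12}
$$

In steady state, $\sum_\mu I_\mu(\phi_i-\phi_j)=0$ for any function $\phi$ of the levels. Taking $\phi_i=E_i$ shows that $\sum_\mu I_\mu z_\mu=2\theta\mathcal J$. Taking $\phi=u$ and $\phi=v$ then gives

$$
2\theta\mathcal J_{\rm f}=\sum_\mu I_\mu^{\rm f}X_\mu=\sum_\mu I_\mu^{\rm f}\,(2Y_\mu-X_\mu),\qquad
2\theta|\mathcal J_{\rm r}|=\sum_\mu\big(-I_\mu^{\rm r}Y_\mu\big). \tag{13}
$$

Every term in the last sum is nonnegative. We will compare the last two sums term by term.

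*Populations.* Sort the $u_i$ as $u_{(0)}\le\dots\le u_{(d-1)}$. Consecutive values differ by at most $\theta$. Indeed, if there were a larger gap, Eq. (11) shows that every transition across it would carry probability from larger to smaller $u$. At least one such transition exists, so the state could not be stationary. The same argument, with the flow reversed, applies to $v$.

With $h_k=\min(k,N)$, it follows that $u_{(k)}\ge u_{(N)}-N\theta+h_k\theta$, and likewise for $v$. The $p_k$ decrease with $k$, while the $h_k$ increase. Normalization and the rearrangement inequality therefore give

$$
1=\sum_ip_ie^{u_i}\ge e^{u_{(N)}-N\theta}\sum_kp_ke^{\theta h_k},\qquad
1=\sum_ip_ie^{-v_i}\le e^{N\theta-v_{(N)}}\sum_kp_ke^{-\theta h_k}.
$$

The second largest values thus satisfy

$$
u_{(N)}\le U\equiv N\theta-\ln\sum_kp_ke^{\theta h_k},\qquad
v_{(N)}\le V\equiv N\theta+\ln\sum_kp_ke^{-\theta h_k}.
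$$

The quantity $q^{-N}e^{U+V}$ is the mean of $q^{-h_k}$ with weights $p_ke^{\theta h_k}$. Dropping the term $k=N+1$, where $q^{-h_k}$ is smallest, cannot lower this mean. The remaining weights are $x_H^k$ times the nondecreasing sequence $p_ke^{\bar\beta\omega k}$. By Chebyshev's sum inequality, a nondecreasing reweighting cannot raise the mean of the decreasing function $q^{-k}$. Hence

$$
s\,e^{U+V+\theta}\le s\,e^\theta q^N\,\frac{\sum_{k=0}^Nx_C^k}{\sum_{k=0}^Nx_H^k}=\mathcal R_d. \tag{14}
$$

*Comparison.* A transition joins two different levels, so $\min(u_i,u_j)\le U$ and $\max(u_i,u_j)\le U+\theta$. The mean of $u_i$ and $u_j$ is therefore at most both $U+|u_i-u_j|/2$ and $U+\theta-|u_i-u_j|/2$. Defining $\sigma(X)=\tfrac12\big||X-z_\mu|-\theta\big|$ and repeating the argument for $v$, we get

$$
\frac{u_i+u_j}2+\sigma(X_\mu)\le U+\frac\theta2,\qquad
\frac{v_i+v_j}2+\sigma(Y_\mu)\le V+\frac\theta2. \tag{15}
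$$

In Appendix A we show that, for all real $X$ and $Y$,

$$
(2Y-X)\sinh\frac X2\le e^{\sigma(X)+\sigma(Y)}\,Y\sinh\frac Y2. \tag{16}
$$

Inserting Eqs. (12), (15), and (16) in Eq. (11) gives

$$
I_\mu^{\rm f}\,(2Y_\mu-X_\mu)\le s\,e^{U+V+\theta}\,\big(-I_\mu^{\rm r}Y_\mu\big).
$$

Summing over $\mu$ and using Eqs. (13) and (14) proves Eq. (6). Degenerate levels with coherence are treated in Appendix B.

## Finite anharmonicity

The ladder can also be built in the circuit of Ref. [12], where transitions are selected by frequency and off-resonant leakage is present. We keep six levels of the anharmonic oscillator instead of three. Transition $k-1\leftrightarrow k$ has matrix element $\sqrt k$ and frequency $\omega+(5-k)\delta\omega$, where $\delta\omega$ is the anharmonicity. The couplings to the left and right oscillators are

$$
J_L(t)=J+J'\sum_{m=2}^4\cos(m\,\delta\omega\,t),\qquad J_R(t)=J+J'\cos[(2\omega+\delta\omega)t]. \tag{17}
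$$

The three left tones make transitions 1–3 act as L rungs. The right tone drives $3\to4$ while emitting a quantum into the right oscillator, so it acts as an R rung. The static couplings make $4\leftrightarrow5$ the channel.

Appendix C solves the rate equation with all Lorentzian leakage terms of the rotating wave approximation. For the default values of Ref. [12], $\delta\omega/\Gamma=30$, $J'/J=1/2$, and $n_H=0.5$, the results are as follows.

| Diode | $n_C$ | $\mathcal J_{\rm f}$ in units of $J^2/\Gamma$ | $\mathcal R$ |
|---|---|---|---|
| Qutrit [12] | $0$ | $0.38$ | $94$ |
| Six levels | $0$ | $2.4$ | $5.2\times10^4$ |
| Qutrit [12] | $0.05$ | $0.33$ | $5.0$ |
| Six levels | $0.05$ | $0.99$ | $8.7\times10^2$ |

In both cases the rectification grows by more than two orders of magnitude, and the forward current also increases. These values are evaluations of the Markovian formulas, which hold for $J\ll\Gamma$. We have not computed corrections at finite $J/\Gamma$. Because of the drive and the leakage, this circuit lies outside the class covered by Eq. (6).

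## Robustness

First, the temperatures need not be known in advance. Take $N$ even and let the rungs alternate as L, R, …, L, R. Then

$$
S=(1+x_L)\sum_{m=1}^{N/2}\Big(\frac{x_R}{x_L}\Big)^m,\qquad S_{\rm f}<\frac{1+x_H}{q-1},\qquad S_{\rm r}>q^{N/2}. \tag{18}
$$

By Eq. (8), this single design has a finite forward current and half the optimal exponent for every $T_H>T_C$.

Second, we add decoherence to the alternating ladder with $\lambda=1$. Dephasing in the level basis does not enter the rate equation. Decay at rate $\eta\gamma$ on every transition replaces $x_\alpha$ by $n_\alpha/(1+n_\alpha+\eta)$ in Eq. (2). This lowers $x_H$ and raises $x_H/x_C$, so both inequalities in Eq. (18) survive.

The channel now delivers $\gamma P_e[n_H-(1+\eta)n_C]/(n_H+n_C)$ quanta per unit time to the cold bath. A rung delivers none, because its bath only replaces the quanta lost to decay. The flow into the cold bath is therefore at most $\gamma q^{-N/2}$ in reverse bias. In forward bias it is at least

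$$
\gamma P_e^{\rm f}\left[\frac{n_H-(1+\eta)n_C}{n_H+n_C}-\eta\,\frac{1+x_H}{q-1}\right],
$$

where $P_e^{\rm f}$ is bounded below uniformly in $d$. The tolerable decay rate thus does not shrink as the ladder grows.

Third, suppose the wrong bath couples to a rung with strength $\chi\gamma$. That rung then carries its own current $\gamma\chi(n_L-n_R)(P_i-P_j)/(1+\chi)$. Next to the dark state, this limits $\mathcal R$ to order $1/\chi$. Such leakage sets the value at $n_C=0$ for the six-level circuit, and continued exponential growth requires isolating the dark end from the right bath.

In Eq. (5) this isolation is protected by a conservation law. Let $\ell_k$ count the L rungs between $|D\rangle$ and $|k\rangle$. The operator $\hat a_L^\dagger\hat a_L+\sum_k\ell_k|k\rangle\langle k|$ commutes with every term of $\hat H$ except the one proportional to $\sqrt\lambda$. Stationarity of its mean gives

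$$
\mathcal J=-2J\sqrt\lambda\;{\rm Im}\,{\rm tr}\big\{\hat a_L^\dagger|g\rangle\langle e|\,\hat\rho_{\rm ss}\big\}.
$$

Heat therefore passes only through the channel, to all orders in $J/\Gamma$.

## Time to open and close diode

It remains to prove the last part of Eq. (7). Let $\tau_{\rm f}$ be the mean first-passage time from $|D\rangle$ to $|g\rangle$ in forward bias. Let $\tau_{\rm r}$ be the mean time for the opposite passage in reverse bias. The standard expressions for a birth–death chain are

$$
\tau_{\rm f}=\sum_{k=0}^{N}\frac{\sum_{j\le k}w_j^{\rm f}}{w_k^{\rm f}\,\Gamma^{\rm f}_{k\to k+1}},\qquad
\tau_{\rm r}=\sum_{k=1}^{N+1}\frac{\sum_{j\ge k}w_j^{\rm r}}{w_k^{\rm r}\,\Gamma^{\rm r}_{k\to k-1}} .
$$

Every rate here is at least $\gamma\min(n_H,1+n_C)\ge\gamma x_H$. For $j\ge k$, Eq. (3) and $\tilde n_{\rm r}\ge\tilde n_{\rm f}$ give $w_j^{\rm r}/w_k^{\rm r}\le w_j^{\rm f}/w_k^{\rm f}$. Finally, Eq. (9) and $w_g^{\rm f}>1$ give $w_k^{\rm f}\ge x_Cx_H/N$ for all levels. Therefore

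$$
\tau\equiv\max(\tau_{\rm f},\tau_{\rm r})\le\frac{S_{\rm f}+2+1/\tilde n_{\rm f}}{x_Cx_H^2}\,\frac{d^2}{\gamma}.
$$

The prefactor is bounded independently of $d$ by Eq. (10), which completes the proof of Eq. (7).

The same time controls relaxation from any initial populations. Two independent copies of the chain cannot pass each other without meeting, so their mean meeting time is at most $\tau$. By Markov's inequality, they meet within $2\tau$ with probability at least $1/2$. After a time $t$, the total-variation distance from the steady state is thus at most $2^{-\lfloor t/2\tau\rfloor}$.

## Conclusion

We have bounded the rectification of undriven, weakly coupled $d$-level heat diodes, and we have shown that a dark-state ladder reaches the bound as $d$ grows. Each added level is worth a factor $e^{\omega(1/T_C-1/T_H)}$, which is more than the entire rectification of the ideal qutrit diode in Eq. (1). This growth is compatible with a finite forward current and a switching time that is at most quadratic in $d$. Six levels already give a large improvement in a circuit with finite anharmonicity.

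The exact optimum at small $d$ remains open, as does the question of whether coherence can realize any of the factor $\sinh\theta/\theta$. The bound does not cover strong coupling, Lamb shifts, nonsecular dynamics, or external work.

## Appendix A: Proof of Eq. (16)

We write $z=z_\mu$, with $|z|\le\theta$. The inequality is unchanged under $(X,Y,z)\to(-X,-Y,-z)$, so we may take $Y\ge0$. Its left side is then nonpositive unless $0<X<2Y$, which we assume.

Let $G(X)=\sinh(X/2)/(X/2)$. Since $X(2Y-X)\le Y^2$, it suffices to show that

$$
G(X)\le e^{\sigma(X)+\sigma(Y)}\,G(Y).
$$

For $X>0$, the derivative of $\ln G$ is $\tfrac12\coth(X/2)-1/X$, which lies between $0$ and $1/2$. The claim is thus immediate for $X\le Y$. For $Y<X<2Y$, it is enough that $2\sigma(X)+2\sigma(Y)\ge X-Y$. There are two cases.

- If $Y\ge z$, then $2\sigma(X)+2\sigma(Y)=|X-z-\theta|+|Y-z-\theta|\ge X-Y$.
- If $Y<z$, then $2\sigma(Y)=\theta-z+Y\ge Y>X-Y$.

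This proves Eq. (16).

## Appendix B: Degenerate levels with coherence

Consider the secular Lindblad equation without Lamb shift,

$$
\mathcal L[\hat\rho]=-i[\hat H_S,\hat\rho]+\sum_\mu\gamma_\mu\Big\{(1+n_\mu)\mathcal D[\hat A_\mu]+n_\mu\mathcal D[\hat A_\mu^\dagger]\Big\}\hat\rho .
$$

Here $\mathcal D[\hat A]\hat\rho=\hat A\hat\rho\hat A^\dagger-\frac12\{\hat A^\dagger\hat A,\hat\rho\}$ and $[\hat H_S,\hat A_\mu]=-\omega_\mu\hat A_\mu$, with $0<\omega_\mu\le\omega$. We assume that only multiples of the identity commute with all $\hat A_\mu$ and $\hat A_\mu^\dagger$. The steady state is then unique [19]. It commutes with $\hat H_S$, because free evolution maps steady states to steady states.

The ladder satisfies this assumption. The state $|D\rangle$ spans the kernel of $\hat A_L+\hat A_R^\dagger$, and repeated application of $\hat A_L^\dagger+\hat A_R$ generates every level from it.

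Write $\hat\rho_{\rm f}=\hat p\,e^{\hat u}$ and $\hat\rho_{\rm r}=\hat p\,e^{-\hat v}$, where $\hat p$ is the Gibbs state at $\bar\beta$. In a joint eigenbasis of $\hat H_S$ and $\hat u$, the forward populations obey Eq. (4) with strengths $\gamma_\mu|A_{\mu,ij}|^2$. These transitions connect all levels, since otherwise a nontrivial projector would commute with every jump operator. The same holds for the reverse populations in a joint eigenbasis of $\hat H_S$ and $\hat v$. Each inequality in Eq. (15) therefore holds in its own basis.

To compare the two bases, we use logarithmic-mean conductances, as in Ref. [20]:

$$
\mathcal C^{\rm f}_{\mu ij}=\kappa_\mu^{\rm f}e^{(u_i+u_j)/2}G(X_{\mu ij}),\qquad
\mathcal C^{\rm r}_{\mu ij}=\kappa_\mu^{\rm r}e^{-(v_i+v_j)/2}G(Y_{\mu ij}).
$$

Only pairs with $E_j-E_i=\omega_\mu$ occur. For Hermitian $\hat\phi$ commuting with $\hat H_S$, define

$$
\hat F_\mu(\hat\phi)=[\hat\phi,\hat A_\mu]+z_\mu\hat A_\mu,\qquad
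\mathcal E(\hat\phi)=\sum_{\mu ij}\sqrt{p_ip_j}\;\mathcal C^{\rm f}_{\mu ij}\,\big|F_\mu(\hat\phi)_{ij}\big|^2,
$$

with matrix elements taken in the eigenbasis of $\hat u$. In that basis $F_\mu(\hat u)_{ij}=X_{\mu ij}A_{\mu,ij}$, so Eq. (13) gives $\mathcal E(\hat u)=2\theta\mathcal J_{\rm f}$. Expanding the dissipators gives

$$
{\rm tr}\{\hat\phi\,\mathcal L[\hat\rho_{\rm f}]\}=-\sum_\mu\gamma_\mu\,{\rm Re}\,{\rm tr}\Big\{[\hat\phi,\hat A_\mu]^\dagger\big(n_\mu\hat\rho_{\rm f}\hat A_\mu-(1+n_\mu)\hat A_\mu\hat\rho_{\rm f}\big)\Big\}.
$$

The left side vanishes. By Eq. (11), the right side is $-\tfrac12$ times the derivative of $\mathcal E$ at $\hat u$ in the direction $\hat\phi$. Thus $\hat u$ minimizes the convex function $\mathcal E$.

The norm $\|\hat F\|^2=\sum_{ij}\sqrt{p_ip_j}\,|F_{ij}|^2$ is the same in every eigenbasis of $\hat H_S$. Using Eq. (13) in the eigenbasis of $\hat v$ for the reverse current, we obtain

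$$
2\theta\mathcal J_{\rm f}\le\mathcal E(\hat v)\le\sum_\mu\max_{ij}\mathcal C^{\rm f}_{\mu ij}\,\|\hat F_\mu(\hat v)\|^2,\qquad
2\theta|\mathcal J_{\rm r}|\ge\sum_\mu\min_{ij}\mathcal C^{\rm r}_{\mu ij}\,\|\hat F_\mu(\hat v)\|^2 .
$$

Since $G\ge1$, Eq. (15) gives $\mathcal C^{\rm r}_{\mu ij}\ge\kappa_\mu^{\rm r}e^{-V-\theta/2}$. Moreover, $e^{-\sigma(X)}G(X)\le G(2\theta)$ for all $X$. This is clear for $|X|\le2\theta$. For $|X|>2\theta$, it follows from $2\sigma(X)\ge|X|-2\theta$ and the derivative bound in Appendix A. Hence $\mathcal C^{\rm f}_{\mu ij}\le\kappa_\mu^{\rm f}e^{U+\theta/2}G(2\theta)$, and Eqs. (12) and (14) yield

$$
\mathcal J_{\rm f}\le\frac{\sinh\theta}{\theta}\,\mathcal R_d\,|\mathcal J_{\rm r}| .
$$

## Appendix C: Rates for the six-level circuit

We use the approximations of Ref. [12]. Counter-rotating terms at frequencies of order $\omega$ are dropped, and each damped oscillator acts as a Lorentzian bath. We offset the right tone in Eq. (17) by an amount much larger than $J^2/\Gamma$ and much smaller than $\Gamma$. This averages out its interference with the static coupling and leaves the rates unchanged to leading order.

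Let $\Lambda_m=[1+4m^2\delta\omega^2/\Gamma^2]^{-1}$ and $\xi=J'^2/(4J^2)$. In units of $4J^2/\Gamma$, the left coupling, the static right coupling, and the right tone act on transition $k$ with strengths

$$
a_k=b_k+\xi k\sum_{m=2}^4\big(\Lambda_{5-k-m}+\Lambda_{5-k+m}\big),\qquad b_k=k\Lambda_{5-k},\qquad c_k=\xi k\Lambda_{4-k}.
$$

The steady state and the flows into the cold bath are

$$
\frac{P_k}{P_{k-1}}=\frac{a_kn_L+b_kn_R+c_k(1+n_R)}{a_k(1+n_L)+b_k(1+n_R)+c_kn_R},
$$

$$
\mathcal J_{\rm f}=\sum_k\Big\{b_k\big[(1+n_C)P_k-n_CP_{k-1}\big]+c_k\big[(1+n_C)P_{k-1}-n_CP_k\big]\Big\},
$$

$$
-\mathcal J_{\rm r}=\sum_ka_k\big[(1+n_C)P_k-n_CP_{k-1}\big].
$$

With $\Lambda_m=1/(1+3600m^2)$, $\xi=1/16$, and $n_H=0.5$, they take the following values.

| $n_C$, bias | $P_1/P_0$ | $P_2/P_1$ | $P_3/P_2$ | $P_4/P_3$ | $P_5/P_4$ | Flow |
|---|---|---|---|---|---|---|
| $0$, f | $0.3333$ | $0.3333$ | $0.3333$ | $85.2$ | $0.2000$ | $0.601$ |
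| $0$, r | $1.85\times10^{-4}$ | $3.50\times10^{-4}$ | $9.69\times10^{-4}$ | $2.94$ | $0.2000$ | $1.16\times10^{-5}$ |
| $0.05$, f | $0.3333$ | $0.3333$ | $0.3333$ | $16.98$ | $0.2157$ | $0.248$ |
| $0.05$, r | $0.04778$ | $0.04792$ | $0.04846$ | $2.936$ | $0.2157$ | $2.86\times10^{-4}$ |

The qutrit values follow from the same expressions with $k=1,2$, $b_k=k\Lambda_{2-k}$, $a_k=b_k+\xi k(\Lambda_{1-k}+\Lambda_{3-k})$, and $c_k=0$. At $n_C=0$ they give $\mathcal R=94$, compared with $93$ from the approximate closed formula of Ref. [12].
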